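\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\um}{\underline m}
\newcommand{\om}{\overline m}
\newcommand{\meas}{\operatorname{meas}}

\title[Zeros of $\zeta'(s)$ closest to the critical line]
{The zeros of the derivative of the Riemann zeta-function closest to the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count, unconditionally, the zeros of $\z'(s)$ at height $T$ with real part at most $1/2+\nu/\log T$. For small $\nu$ their number is the number of gaps of length at most $(4+o(1))\sqrt\nu/\log T$ between ordinates of zeros of $\z(s)$, up to an error governed by close triples of zeros and by zeros off the critical line. It follows that the pair correlation conjecture alone gives the order of magnitude $\nu^{3/2}$ predicted by Mezzadri. It gives his asymptotic formula $\frac{8}{9\pi}\nu^{3/2}$ if and only if close triples are rarer than close pairs. We also determine when a relation conjectured by Radziwi\l\l{} holds, and we prove the Farmer--Ki conjecture without the Riemann hypothesis and with a doubly exponential threshold.
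\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$. We list the zeros of $\z(s)$ in the upper half-plane, with multiplicity, as $\rho_n=\beta_n+i\g_n$ with $\g_1\le\g_2\le\cdots$, and call $\rho_n$ \emph{critical} if $\beta_n=1/2$. A non-real zero of $\z'(s)$ is written $\rho'=\beta'+i\g'$. The parameter $T$ is large, $L=\log T$, and $\cN=TL/2\pi$. Each of $\z(s)$ and $\z'(s)$ has $(1+o(1))\cN$ zeros with ordinates in $(T,2T]$; for $\z'(s)$ see Berndt \cite{Be}. None of our results assumes the Riemann hypothesis (RH).

Speiser \cite{Sp} showed that RH is equivalent to the absence of zeros of $\z'(s)$ from $0<\sigma<1/2$. Let $N^*$ be the number of non-critical $\rho_n$ with $T<\g_n\le2T$. The quantitative form of Speiser's theorem, due to Levinson and Montgomery \cite{LM}, is
\begin{equation}\label{LM}
\#\{\rho':T<\g'\le2T,\ \beta'<\tfrac12\}=\tfrac12N^*+O(L).
\end{equation}
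Levinson's method \cite{Lev} bounds the left-hand side, and zeros of $\z'(s)$ just to the right of the critical line are a source of loss in it. One therefore wants to understand
\[
M(\nu)=\#\{\rho':T<\g'\le2T,\ \beta'\le\tfrac12+\nu/L\}.
\]
Let $\um'(\nu)$ and $\om'(\nu)$ be the lower and upper limits of $M(\nu)/\cN$ as $T\to\infty$.

Mezzadri's work \cite{Me} on random unitary matrices leads to a prediction at each end of this distribution. The first is that a proportion $\sim1/\nu$ of the zeros have $\beta'>1/2+\nu/L$ when $\nu\to\infty$ and $\nu=o(L)$. Lester \cite{Les} proved this for $L^{2/3+\e}\le\nu\ll L/(\log L)^2$. The second, which is conjecture b) of \cite{Les} and the subject of this article, is
\begin{equation}\label{mezz}
\um'(\nu)\sim\om'(\nu)\sim\frac{8}{9\pi}\nu^{3/2}\qquad(\nu\to0^+);
\end{equation}
see also Due\~nez \emph{et al.}\ \cite{DF}.

The zeros counted in \eqref{mezz} are expected to come from small gaps between zeros of $\z(s)$. For $r\ge1$ put
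\[
G_r(u)=\#\{n:T<\g_n\le2T,\ \g_{n+r}-\g_n\le u/L\}.
\]
Let $\um_r(u)$ and $\om_r(u)$ be the lower and upper limits of $G_r(u)/\cN$, and omit the subscript when $r=1$. Soundararajan \cite{So} conjectured that, on RH, $\liminf(\beta'-\frac12)\log\g'=0$ if and only if $\liminf(\g_{n+1}-\g_n)\log\g_n=0$. Zhang \cite{Zh} proved the ``if'' part, and Garaev and Y\i ld\i r\i m \cite{GY} proved a partial converse. The difficulty with the converse was brought out by Ki \cite{Ki} and by Farmer and Ki \cite{FK}. An imbalance among well-spaced zeros of $\z(s)$ can also push a zero of $\z'(s)$ towards the line.

Farmer and Ki conjectured that $\um'(\nu)\gg\nu^A$, with $A<2$, implies $\um(u)>0$ for all $u>0$. Radziwi\l\l{} \cite{Ra} proved this on RH for every $A$. On RH and the pair correlation conjecture he obtained
\begin{equation}\label{rad}
\nu^{3/2+\e}\ll\um'(\nu)\ll\nu^{3/2-\e}.
\end{equation}
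He also conjectured that
\begin{equation}\label{radconj}
\um'(\nu)\asymp\um(\sqrt\nu)
\end{equation}
whenever one side is bounded below by a power of $\nu$. Ge \cite{Ge} proved on RH that $\um(\sqrt\nu)\le\um'(\nu)$ for small $\nu$, which is one half of \eqref{radconj}. For polynomials with all their roots on the unit circle, related questions are studied by Ge and Gonek \cite{GG}.

Here we prove an unconditional formula for $M(\nu)$ in terms of gaps, with the exact constant. It removes both RH and the $\e$ from \eqref{rad}, and it identifies precisely what must be added to the pair correlation conjecture to obtain \eqref{mezz}. We do not prove \eqref{mezz} unconditionally; by \eqref{LM} that would place almost all zeros of $\z(s)$ on the critical line. Soundararajan's conjecture in its original form also remains open.

\section{Main results}

Let $W(v)=\exp(-v/\log^2(v+e^2))$, which decreases for $v\ge0$, and put
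\[
E_r(\nu)=\sum_{T<\g_n\le2T}W\Big(\frac{(\g_{n+r}-\g_n)L}{\sqrt\nu}\Big).
\]
Thus $E_1$ and $E_2$ are smoothed counts of close pairs and close triples of consecutive ordinates.

\begin{theorem}\label{main}
Let $0<\e\le1$. There are $\nu_0>0$ and $T_0$, depending only on $\e$, such that for $0<\nu\le\nu_0$ and $T\ge T_0$,
\begin{align}
M(\nu)&\ge G_1\big((4-\e)\sqrt\nu\big)-O_\e(N^*+L),\label{lower}\\
M(\nu)&\le G_1\big((4+\e)\sqrt\nu\big)+O_\e\big(E_2(\nu)+N^*+L^2\big).\label{upper}
\end{align}
In particular, with absolute constants,
\begin{equation}\label{crude}
G_1(3\sqrt\nu)\ll M(\nu)+L,\qquad M(\nu)\ll E_1(\nu)+L^2 .
\end{equation}
\end{theorem}

The estimates are uniform, so $\nu$ may depend on $T$.

Montgomery's pair correlation conjecture \cite{Mo} asserts that, for each fixed $u>0$,
\begin{equation}\label{PCC}
\#\{(j,l):\g_j,\g_l\le T,\ 0<\g_l-\g_j\le u/L\}=(p(u)+o(1))\cN,
\end{equation}
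where
\[
p(u)=\int_0^{u/2\pi}\Big(1-\Big(\frac{\sin\pi x}{\pi x}\Big)^2\Big)dx .
\]
As in \cite{GLSS}, we regard this as a statement about ordinates only. We have $p(u)\ll u^3$ for all $u$, and $p(u)\sim u^3/72\pi$ as $u\to0$. In particular $p(4\sqrt\nu)\sim\frac8{9\pi}\nu^{3/2}$.

\begin{theorem}\label{pc}
Assume \eqref{PCC}. Then, as $\nu\to0^+$,
\begin{equation}\label{order}
\Big(\frac4{9\pi}+o(1)\Big)\nu^{3/2}\le\um'(\nu)\le\om'(\nu)\ll\nu^{3/2}.
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[i)] Mezzadri's formula \eqref{mezz} holds;
\item[ii)] $\om'(\nu)\le(\frac8{9\pi}+o(1))\nu^{3/2}$ as $\nu\to0^+$;
\item[iii)] $\om_2(u)=o(u^3)$ as $u\to0^+$.
\end{itemize}
\end{theorem}

Condition iii) asks for very little. The bound $\om_2(u)\ll u^3$ already follows from \eqref{PCC}, while the conjectured triple correlation gives $\om_2(u)\ll u^8$. So the pair and triple correlation conjectures together imply \eqref{mezz}.

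Our next result shows that \eqref{radconj} amounts to a regularity property of the gap distribution alone.

\begin{theorem}\label{doubling}
For all sufficiently small $\nu$ and all $V\ge1$,
\begin{equation}\label{twosided}
\um(3\sqrt\nu)\ll\um'(\nu)\ll\um(V\sqrt\nu)+W(V),
\end{equation}
and the same holds for the upper limits. Suppose that $\om(u)>0$ for all $u>0$. Then
\[
\om'(\nu)\asymp\om(\sqrt\nu)\quad(\nu\to0^+)\quad\Longleftrightarrow\quad\om(2u)\ll\om(u)\quad(u\to0^+).
\]
If also $\um=\om$, these conditions are equivalent to \eqref{radconj}.
\end{theorem}

Taking $V=\log^2(1/\nu)$ in \eqref{twosided} proves the Farmer--Ki conjecture without RH. By bringing in the primes we can weaken its hypothesis much further.

\begin{theorem}\label{double}
Suppose that $\um(u)=0$ for some $u>0$. Then there is $c=c(u)>0$ such that, for all sufficiently small $\nu$,
\[
\um'(\nu)\le\exp\big(-\exp(c/\sqrt\nu)\big).
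\]
\end{theorem}

On RH, Farmer and Ki \cite{FK} obtained $\gg\cN/\log L$ small gaps from the hypothesis $\um'(\nu)\gg\exp(-\nu^{-1/2+\e})$. Radziwi\l\l{} \cite{Ra}, with the application to class numbers in mind, asked whether the exponent $1/2$ can be increased. By Theorem \ref{double} every exponent is admissible, and one obtains a positive proportion of small gaps.

\section{The Proof of Theorem \ref{main}}

\subsection{The approach to the proof of Theorem \ref{main}}
Put
\[
\delta=\sqrt\nu/L,\qquad\eta=\nu/L=L\delta^2,\qquad g_n=\g_{n+1}-\g_n .
\]
We use the following standard facts; see \cite[Chapters II and IX]{Ti}. For $0\le\sigma\le2$, $T/2\le t\le3T$ and $|t-\tau|\le2$,
\begin{align}
\frac{\z'}{\z}(s)&=\sum_{|\g_j-\tau|\le3}\frac1{s-\rho_j}+O(L),\label{pf}\\
\Re\frac{\z'}{\z}(s)&=\sum_j\Re\frac1{s-\rho_j}-\frac L2+O(1),\label{re}\\
\Big(\frac{\z'}{\z}\Big)'(s)&=-\sum_j\frac1{(s-\rho_j)^2}+O(1).\label{der}
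\end{align}
In this range $g_n\le1$. A unit interval at height $t$ contains $O(\log(|t|+2))$ ordinates of zeros of $\z(s)$, and by \cite{Be} the same is true of $\z'(s)$. Since the zeros of $\z(s)$ are symmetric about the critical line, \eqref{re} gives
\begin{equation}\label{neg}
\Re\frac{\z'}{\z}(\tfrac12+it)<0\qquad\text{whenever }\z(\tfrac12+it)\ne0 .
\end{equation}

The lower bound \eqref{lower} comes from the argument principle on a thin rectangle beside each small gap. For the upper bound, we separate $\z'/\z$ near a zero $\rho_n$ into the contribution of at most two nearby zeros and a remainder. If the remainder is $o(1/\delta)$, a zero of $\z'(s)$ within $\eta$ of the line can only be produced by a gap of length at most $(4+o(1))\delta$.

The main step is to show that the remainder is rarely larger than this. We sort the zeros of $\z(s)$ by their local spacing and prove an exponential tail bound for the contribution of each class. This step uses no information about primes, which is why nothing is lost as $\nu\to0$. A Poisson integral then shows that each exceptional $\rho_n$ accounts, on average, for $O(1)$ zeros of $\z'(s)$.

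\subsection{Preliminary Lemmas}
Part (a) of the first lemma is Kolmogorov's weak type inequality. Part (b) is a variant of the Stein--Weiss formula \cite{SW} for the Hilbert transform of an indicator function.

\begin{lemma}\label{weak}
{\rm(a)} For any complex $z_1,\dots,z_J$ and any $\lambda>0$,
\[
\meas\Big\{x\in\mathbb R:\Big|\sum_j\frac1{ix-z_j}\Big|>\lambda\Big\}\ll\frac J\lambda .
\]
{\rm(b)} Let $a_1,\dots,a_J$ be real, with at most two of them in any closed interval of length $D$. For $\lambda D\ge22$,
\[
\meas\Big\{x\in\mathbb R:\Big|\sum_j\frac1{D+i(x-a_j)}\Big|>\lambda\Big\}\ll JD\,e^{-\lambda D/15}.
\]
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is analytic with positive real part in $\Re w>0$, and that $w\Phi(w)\to\mu$ as $w\to+\infty$. The harmonic function $\Re(\Phi/(\Phi+\lambda))$ lies between $0$ and $1$, and is at least $1/2$ where $|\Phi|\ge\lambda$. Multiplying its Poisson representation by $w$ and letting $w\to+\infty$, we find that its boundary integral is $\pi\mu/\lambda$. Hence
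\begin{equation}\label{kol}
\meas\{x:|\Phi(ix)|>\lambda\}\le2\pi\mu/\lambda .
\end{equation}
This proves (a) when all $\Re z_j\le0$. The remaining $z_j$ are treated by reflection.

For (b), let $f(w)=\sum_j(w+D-ia_j)^{-1}$ and $h=11/D$. If $\Re w\ge0$ and $Y=\Re w+D$, then
\[
0<\Re f(w)\le4\sum_{k\ge0}\frac{Y}{Y^2+k^2D^2}\le\frac4Y+\frac{2\pi}D\le h .
\]
So $\Phi=\sin(\pi f/2h)$ has positive real part, with $\mu=\pi J/2h$. If $|f|>\lambda\ge2h$, then $|\Im f|>\lambda/2$ and $|\Phi|>\sinh(\pi\lambda/4h)$. Now apply \eqref{kol}.
\end{proof}

The next lemma rests on a device of Zhang \cite{Zh}, also used in \cite{Ge}.

\begin{lemma}\label{poisson}
Let $\mathcal G$ be a set of indices $n$ with $T-2\le\g_n\le2T+2$. The number of zeros $\rho'=\frac12+y+i\g'$ with $y>0$ and
\[
[\g',\g'+y]\subset\bigcup_{n\in\mathcal G}[\g_n,\g_{n+1}]
\]
is $O(|\mathcal G|+N^*+L^2)$.
\end{lemma}

\begin{proof}
The function $\z'(s)$ has one zero in each interval $(-2k-2,-2k)$, $k\ge1$, and its other zeros lie in $0<\sigma<3$; see \cite[Theorem 9]{LM} and \cite[\S11.5]{Ti}. Its Hadamard product therefore gives, for $t$ in an open gap $(\g_n,\g_{n+1})$ with $n\in\mathcal G$,
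\[
\Re\frac{\z''}{\z'}(\tfrac12+it)=-F(t)-\frac L2+O(1),\qquad
F(t)=\sum_{\rho'}\frac{\beta'-\frac12}{(\beta'-\frac12)^2+(t-\g')^2}.
\]
By \eqref{re}, the derivative of $\arg(\z'/\z)(\frac12+it)$ is $-F(t)+O(1)$. By \eqref{neg}, this argument changes by at most $\pi$ across the gap. So the integral of $F$ over the union of the gaps is $O(|\mathcal G|)$.

Consider the zeros with $\beta'<1/2$. Each contributes at least $-\pi$ to this integral. If $\g'$ is at distance $d\ge1$ from $[T-2,2T+3]$, the contribution is $O(\min(1/d,T/d^2))$. By \eqref{LM}, these zeros contribute $O(N^*+L^2)$ in total. All other zeros contribute non-negatively, and each zero in the statement contributes at least $\pi/4$.
\end{proof}

\subsection{The lower bound}
If $g_n>0$, define
\[
Q_n=\inf_{\g_n<t<\g_{n+1}}\ \sum_{\beta_j=1/2}\frac1{(t-\g_j)^2},\qquad\ell_n=\Big(\frac8{Q_n}\Big)^{1/2},
\]
and put $\ell_n=0$ if $g_n=0$. If $\rho_n$ and $\rho_{n+1}$ are critical, then $\ell_n\le g_n$. The following lemma therefore contains \eqref{lower}. It sharpens the existence part of \cite[Theorem 2]{Ge} and frees it from RH. Its full strength is needed in Section \ref{sec4}.

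\begin{lemma}\label{low}
Let $0<\e\le1$, $0<\nu\le\e/8$ and $T\ge T_0(\e)$. Then
\[
\#\{n:T<\g_n\le2T,\ \ell_n\le(4-\e)\delta\}\le M(\nu)+O_\e(N^*+L).
\]
\end{lemma}

\begin{proof}
Discard the indices for which $\rho_n$ or $\rho_{n+1}$ is not critical. The remaining indices with $g_n=0$ are accounted for by the zeros of $\z'(s)$ at multiple critical zeros. For the others put
\[
\omega_n=\sum\min(1,g_n/b),
\]
the sum being over the zeros $\frac12+b+i\g$ of $\z(s)$ with $b>0$ for which $(\g-b,\g+b)$ meets $[\g_n,\g_{n+1}]$. Each such zero contributes at most $4$ to $\sum_n\omega_n$. After discarding $O_\e(N^*+L)$ further indices, we may assume that $\omega_n<\e/8$.

Let $y_n=(1+\e/2)L/2Q_n$. The hypothesis on $\ell_n$ gives $y_n\le\eta$. Also $y_n^2Q_n\le\nu$ and $Q_n\ge8/g_n^2$, so $y_n\le g_n$. It suffices to find a zero of $\z'(s)$ in the rectangle
\[
\tfrac12<\sigma<\tfrac12+y_n,\qquad\g_n<t<\g_{n+1}.
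\]

Let $s=\frac12+y+it$ lie in its closure. The pair of zeros $\frac12\pm b+i\g$ contributes
\[
\frac{2y\,(y^2+(t-\g)^2-b^2)}{((y-b)^2+(t-\g)^2)\,((y+b)^2+(t-\g)^2)}
\]
to \eqref{re}. This is non-negative unless the pair occurs in $\omega_n$. In that case $b>8g_n\ge2y$, and the contribution is at least $-8y/b^2$. So the non-critical zeros contribute at least $-8y_n\omega_n^2/g_n^2\ge-\e L/64$ in total, and none of them lies in the closed rectangle.

On the horizontal sides, the critical zeros contribute at least $1/y\ge L/\nu$. On the right side, since $q\mapsto q/(1+y_n^2q)$ is increasing and subadditive, they contribute at least
\[
\frac{y_nQ_n}{1+y_n^2Q_n}\ge\frac{1+\e/2}{1+\nu}\cdot\frac L2\ge\Big(1+\frac\e4\Big)\frac L2 .
\]
Hence $\Re\z'/\z>0$ on these three sides. On the left side $\Re\z'/\z<0$, by \eqref{neg}.

Indent the rectangle by small quarter circles about the poles $\rho_n$ and $\rho_{n+1}$, and traverse it counterclockwise, starting on the bottom side. As the radii tend to $0$, the argument of $\z'/\z$ changes by $0$ along the three sides, by $\pi/2$ about $\rho_{n+1}$, by $\pi$ down the critical line, and by $\pi/2$ about $\rho_n$. So the rectangle contains a zero of $\z'(s)$.
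\end{proof}

\subsection{The number of bad zeros}
Let $0<\kappa<1/100$ and $K\ge100$ be constants, and suppose that $K\sqrt\nu\le1$. Put
\[
d_n=\min_{n-2\le j\le n}(\g_{j+2}-\g_j).
\]
We shall use repeatedly the following observation.
\begin{equation}\label{two}
\begin{gathered}
\text{A closed interval of length less than $d_n$ that contains $\g_n$}\\
\text{contains at most two ordinates, counted with multiplicity.}
\end{gathered}
\end{equation}
Call $n$ \emph{crowded} if $d_n\le K\delta$ or $\beta_n\ne1/2$. Define
\begin{gather*}
C_n=\{j:|\g_j-\g_n|\le K\delta/2\},\qquad S_n=\sum_{j\notin C_n}\frac1{(\g_j-\g_n)^2},\\
H_n(s)=\frac{\z'}{\z}(s)-\sum_{j\in C_n}\frac1{s-\rho_j}.
\end{gather*}
If $n$ is not crowded, then $C_n$ consists of $n$ and at most one of $n\pm1$. By \eqref{der},
\begin{equation}\label{lip}
H_n(s)=H_n(\rho_n)+O\big(\delta(S_n+1)\big)\qquad(|s-\rho_n|\le10\delta)
\end{equation}
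for such $n$. Call $n$ \emph{good} if no member of $C_n$ is crowded and
\[
S_n\le\kappa/\delta^2,\qquad|H_n(\rho_n)|\le\kappa/\delta .
\]
Otherwise call $n$ \emph{bad}. Let $B$ be the number of bad $n$ with $T-5\le\g_n\le2T+5$.

\begin{lemma}\label{bad}
If $K$ is large enough in terms of $\kappa$, and $K\sqrt\nu\le1$, then
\[
B\ll_{\kappa,K}E_2(\nu)+N^*+L .
\]
\end{lemma}

\begin{proof}
Among the indices $j$ with $T-10\le\g_j\le2T+10$, let $\cA_0$ be the set of crowded ones. For $k\ge1$ put $D_k=2^{k-1}K\delta$, and let $\cA_k$ be the set of uncrowded ones with $D_k<d_j\le2D_k$.

We first treat $S_n$. By \eqref{two}, an interval of length $K\delta$ contains at most two uncrowded ordinates. So the indices in $\bigcup_{k\ge1}\cA_k$ contribute $O((K\delta)^{-2})$ to $S_n$. For the same reason, each $j\in\cA_0$ contributes $O((K\delta)^{-2})$ to the sum of $S_n$ over uncrowded $n$. The remaining zeros contribute $O(L)$ to $S_n$. Hence, after discarding $O(|\cA_0|)$ indices $n$, we may assume that
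\begin{equation}\label{step1}
\text{no member of $C_n$ is crowded,}\qquad S_n\ll(K\delta)^{-2},
\end{equation}
with an absolute constant. For large $K$, such an $n$ is bad only if $|H_n(\rho_n)|>\kappa/\delta$.

Fix an integer $\tau$, and let $\cA_k(\tau)$ be the set of $j\in\cA_k$ with $|\g_j-\tau|\le3$. Put $D_0=0$ and
\[
f_k(t)=\sum_{j\in\cA_k(\tau)}\frac1{\frac12+D_k+it-\rho_j}\qquad(k\ge0).
\]
Let $n$ satisfy \eqref{step1} and $\tau\le\g_n<\tau+1$, and let $s=\frac12+it$ with $\g_n<t<\g_n+\delta$. We claim that
\begin{equation}\label{split}
H_n(\rho_n)=\sum_{k\ge0}f_k(t)+O\Big(\frac1{K\delta}\Big).
\end{equation}
By \eqref{pf} and \eqref{lip}, and since $L\le1/K\delta$, the left side is the sum of $1/(s-\rho_j)$ over $j\notin C_n$ with $|\g_j-\tau|\le3$, up to an admissible error. The crowded $j$ give exactly $f_0(t)$. Now let $j\in\cA_k(\tau)$ with $k\ge1$.

If $|\g_j-\g_n|>D_k$, then $j\notin C_n$, and replacing $s$ by $s+D_k$ changes the $j$th term by $O(D_k/(\g_j-\g_n)^2)$. By \eqref{two} these changes sum to $O(1/D_k)$.

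If $|\g_j-\g_n|\le D_k$, then $|j-n|\le1$, by \eqref{two} applied to $j$. So there are at most three such $j$ for all $k$ together. Each contributes $O(1/K\delta)$ to $f_k(t)$, and if $j\notin C_n$ then also $1/(s-\rho_j)\ll1/K\delta$. Since $\sum_{k\ge1}1/D_k\ll1/K\delta$, this proves \eqref{split}.

Put $\lambda_k=\kappa/(6(k+1)^{3/2}\delta)$, so that $\sum_{k\ge0}\lambda_k<\kappa/2\delta$. Take $K$ so large that the error in \eqref{split} is at most $\kappa/2\delta$, and that $\lambda_kD_k\ge22$ for all $k\ge1$. If $n$ is bad, then $(\g_n,\g_n+\delta)$ lies in the union of the sets $\{t:|f_k(t)|>\lambda_k\}$. No point lies in more than two of these intervals. Applying Lemma \ref{weak} and summing over $\tau$, we obtain
\[
B\ll\frac{|\cA_0|}{\kappa}+\sum_{k\ge1}|\cA_k|\,2^kK\exp\Big(-\frac{\kappa K2^k}{180(k+1)^{3/2}}\Big).
\]
The coefficient of $|\cA_k|$ is $O_{\kappa,K}(W(2^kK))$, and $W(2^kK)\le W(d_j/\delta)$ for $j\in\cA_k$. The critical zeros in $\cA_0$ satisfy $W(d_j/\delta)\ge W(K)$. Finally, the sum of $W(d_j/\delta)$ over all our $j$ is at most $3E_2(\nu)+O(L)$. The lemma follows.
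\end{proof}

\subsection{The upper bound and the Proof of Theorem \ref{main}}

\begin{lemma}\label{up}
Let $0<\e\le1$. If $\kappa$ is small enough in terms of $\e$, and $T\ge T_0(\kappa)$, then
\[
M(\nu)\le G_1\big((4+\e)\sqrt\nu\big)+O(B+N^*+L^2).
\]
\end{lemma}

\begin{proof}
The zeros with $\beta'<1/2$ are covered by \eqref{LM}. By \eqref{neg}, those with $\beta'=1/2$ lie at multiple zeros of $\z(s)$, so their number is at most the number of $n$ with $g_n=0$.

Now let $\rho'=\frac12+y+i\g'$ with $0<y\le\eta$ and $T<\g'\le2T$. Define $n$ by $\g_n\le\g'<\g_{n+1}$.

Suppose first that $n$ or $n+1$ is bad. The interval $[\g',\g'+y]$ is covered by the gaps $[\g_j,\g_{j+1}]$ with $j\ge n$ and $\g_j\le\g'+y$. If $j\ge n+3$, then $d_j\le\eta$ and so $j$ is bad. In every case one of $j-2,\dots,j+1$ is bad. By Lemma \ref{poisson}, there are $O(B+N^*+L^2)$ such $\rho'$.

Suppose next that $n$ and $n+1$ are good. We shall show that $0<g_n\le(4+\e)\delta$, and that the gap carries only one such zero, counted with multiplicity. This will complete the proof.

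As $C_n$ contains only critical zeros, $\z(\rho')\ne0$, and so $(\z'/\z)(\rho')=0$. In \eqref{re}, the sum over $j\notin C_n\cup C_{n+1}$ vanishes on the critical line. At height $\g'$, its derivative with respect to $\sigma$ is at most $S_n+S_{n+1}$ in absolute value. At $\rho'$ this sum is therefore at most $2\kappa\eta/\delta^2=2\kappa L$. Put $u_j=\delta/(\rho'-\rho_j)$. Since $y\le L\delta^2$, we deduce that
\[
\sum_{j\in C_n\cup C_{n+1}}|u_j|^2\ge\tfrac12-3\kappa .
\]
There are at most four terms, and the largest has an index $l\in\{n,n+1\}$. So $|\rho'-\rho_l|\le3\delta$. The terms with $j\notin C_l$ total at most $4\delta^2S_l\le4\kappa$. Together with \eqref{lip} this gives
\[
\sum_{j\in C_l}|u_j|^2\ge\tfrac12-7\kappa,\qquad\Big|\sum_{j\in C_l}u_j\Big|=\delta|H_l(\rho')|\ll\kappa .
\]
For small $\kappa$ it follows that $C_l$ has two members, and that $|u_j|\ge\frac12-O(\kappa)$ for both. The two $u_j$ have positive real parts and nearly cancel, so their imaginary parts have opposite signs. Thus $\g'$ lies strictly between the two ordinates, and $C_l=\{n,n+1\}$. Moreover
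\[
g_n\le\delta\big(|u_n|^{-1}+|u_{n+1}|^{-1}\big)\le(4+\e)\delta .
\]

In particular $C_n=\{n,n+1\}$, and
\[
(s-\rho_n)(s-\rho_{n+1})\frac{\z'}{\z}(s)=(2s-\rho_n-\rho_{n+1})+(s-\rho_n)(s-\rho_{n+1})H_n(s).
\]
On the circle $|s-\rho_n|=10\delta$, the first term on the right has modulus at least $15\delta$ and the second is $O(\kappa\delta)$. By Rouch\'e's theorem there is exactly one zero inside the circle, and this is $\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{low} gives \eqref{lower}. Choosing $\kappa$ as in Lemma \ref{up} and then $K$ as in Lemma \ref{bad} gives \eqref{upper}.

For \eqref{crude} take $\e=1$. By \eqref{LM}, $N^*\le2M(\nu)+O(L)$, which gives the first estimate. Every non-critical zero shares its ordinate with another zero, so $N^*\le2G_1(0)\le2E_1(\nu)$. Also $G_1(5\sqrt\nu)\ll E_1(\nu)$ and $E_2(\nu)\le E_1(\nu)$. This gives the second estimate.
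\end{proof}

\section{The Proof of Theorem \ref{pc}}\label{sec4}

A dyadic decomposition gives, unconditionally,
\begin{equation}\label{dyadic}
\limsup_{T\to\infty}\frac{E_r(\nu)}{\cN}\le\om_r(\sqrt\nu)+\sum_{k\ge0}W(2^k)\,\om_r(2^{k+1}\sqrt\nu).
\end{equation}

Now assume \eqref{PCC}. Goldston, Lee, Schettler and Suriajaya \cite[proof of Theorem 1]{GLSS}, following Gallagher and Mueller \cite{GM}, showed without RH that there are then $o(\cN)$ pairs $j\ne l$ with $\g_j=\g_l\le T$. Put $P_R(u)=\sum_{r\ge R}G_r(u)$. For fixed $u$ it follows that
\begin{equation}\label{P}
N^*=o(\cN),\qquad P_1(u)=(p(u)+o(1))\cN .
\end{equation}

Split a pair $(n,n+r)$ with $r\ge2R$ at the index $n+\lfloor r/2\rfloor$. One of the two parts is at most half as long as the original, and a given part arises from at most four pairs. Hence
\begin{equation}\label{half}
P_{2R}(u)\le4P_R(u/2)+O(L^2).
\end{equation}
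By iteration,
\begin{equation}\label{tail}
\limsup_{T\to\infty}P_{2^k}(u)/\cN\le4^kp(u/2^k)\ll2^{-k}u^3 .
\end{equation}

For the implication from ii) to iii) we need an inequality which says that a cluster of three or more zeros draws zeros of $\z'(s)$ to the line more strongly than its pairs would separately.

\begin{lemma}\label{convex}
There are absolute constants $q\in(2,3)$ and $c_0>0$ with the following property. If $\rho_n$ and $\rho_{n+1}$ are critical and $g_n>0$, then
\[
\ell_n^{-q}\ge g_n^{-q}+(1+c_0)\sum\Big(1-\frac{g_n}{\g_l-\g_j}\Big)(\g_l-\g_j)^{-q},
\]
where the sum is over the pairs of critical zeros $\rho_j,\rho_l$ with $l-j\ge2$ and with $j=n$ or $l=n+1$.
\end{lemma}

\begin{proof}
Rescale the gap to $(0,1)$ and let $0<x<1$. Its endpoints contribute
\[
A=\tfrac18\big(x^{-2}+(1-x)^{-2}\big)\ge\big(4x(1-x)\big)^{-2}\ge1
\]
to one eighth of the sum defining $Q_n$. Let $S$ be the contribution of the other zeros. By convexity,
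\[
(A+S)^{q/2}\ge1+\tfrac q2A^{(q-2)/2}S .
\]
A zero at $1/v$, with $0<v<1$, contributes $v^2/(8(1-xv)^2)$ to $S$. As $0<q-2<1$, its contribution to the last term above is at least
\[
\frac q{16}\,(1-v)v^q\,\Theta^{2-q},\qquad\Theta=4x(1-x)v(1-v)(1-xv)^2 .
\]
With $z=\sqrt{xv}$ we have $(1-x)(1-v)\le(1-z)^2$, and so $\Theta\le4(z(1-z)(1-z^2))^2$. The maximum of $z(1-z)(1-z^2)$ on $[0,1]$ is attained at $z=(\sqrt{17}-1)/8$ and is less than $0.21$. Hence $\Theta<0.18<3/16$. Choose $q<3$ so close to $3$ that $1+c_0:=\frac q{16}(0.18)^{2-q}>1$. Zeros to the left of the gap are treated symmetrically, and those with $v=1$ have weight $0$. Taking the infimum over $x$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pc}]
Since $\om(u)\le p(u)\ll u^3$, the upper bound in \eqref{order} follows from \eqref{crude} and \eqref{dyadic}. By \eqref{half} with $R=1$,
\[
\um(u)\ge p(u)-4p(u/2)=(\tfrac12+o(1))\,u^3/72\pi\qquad(u\to0^+).
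\]
With \eqref{lower} and \eqref{P} this gives the lower bound.

Assume iii). We have $P_2(u)\le2^kG_2(u)+P_{2^k}(u)$ for every $k\ge1$. So \eqref{tail} shows that the upper limit of $P_2(u)/\cN$ is $o(u^3)$. Hence $\um(u)\sim\om(u)\sim u^3/72\pi$. By dominated convergence, the right side of \eqref{dyadic} with $r=2$ is $o(\nu^{3/2})$. In Theorem \ref{main} let $T\to\infty$, then $\nu\to0$, then $\e\to0$. This gives i), and i) implies ii) trivially.

Assume ii). For the rest of the proof we measure $\ell_n$, $g_n$ and $\Delta=\g_l-\g_j$ in units of $1/L$. Let $U(v)$ be the number of $n$ with $T<\g_n\le2T$ and $\ell_n\le v$. Fix $\e>0$. By Lemma \ref{low} and ii), if $u$ is small enough then
\begin{equation}\label{U}
\limsup_{T\to\infty}U(v)/\cN\le(1+\e)v^3/72\pi\qquad(0<v\le u).
\end{equation}

Let $0<a<b<u$. We sum the inequality of Lemma \ref{convex} over the $n$ with $T<\g_n\le2T$ and $a<\ell_n\le u$ for which $\rho_n$ and $\rho_{n+1}$ are critical. By partial summation and \eqref{U}, the left side is at most
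\begin{equation}\label{left}
\frac{U(u)}{u^{q}}+q\int_a^u\frac{U(v)}{v^{q+1}}\,dv\le\Big(\frac{(1+\e)u^{3-q}}{24\pi(3-q)}+o(1)\Big)\cN .
\end{equation}

Consider a pair $j<l$ with $T<\g_j\le2T$ and $\Delta\le u$. Call it \emph{retained} if both $j$ and $l-1$ are among the indices summed over. A retained pair contributes $\Delta^{-q}$ to the right side if $l=j+1$. Otherwise it contributes at least $(1+c_0)\Delta^{-q}$, because $g_j+g_{l-1}\le\Delta$. Since $\ell_n\le g_n$ for gaps with critical endpoints, the number of pairs not retained is
\[
\ll2^k\big(U(a)+N^*+L\big)+P_{2^k}(u)
\]
for every $k$. By \eqref{tail} and \eqref{U}, this is at most $(\theta(a)+o(1))\cN$, where $\theta(a)\to0$ as $a\to0$. Keeping only the pairs with $\Delta>b$ and using \eqref{P}, we see that the right side, divided by $\cN$, is at least
\[
\int_b^uv^{-q}\,dp(v)+c_0u^{-q}\Big(\frac{G_2(u)}{\cN}-p(b)\Big)-O\big(b^{-q}\theta(a)\big)-o(1).
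\]
Compare this with \eqref{left}, and let $T\to\infty$, then $a\to0$, then $b\to0$. For small $u$ we have
\[
\int_0^uv^{-q}\,dp(v)\ge\frac{(1-\e)u^{3-q}}{24\pi(3-q)} .
\]
It follows that $\om_2(u)\ll\e u^3$, with an absolute constant. This is iii).
\end{proof}

\section{The Proof of Theorem \ref{doubling}}

We have $E_1(\nu)\le G_1(V\sqrt\nu)+O(W(V)\cN)$. So \eqref{twosided}, and its analogue for upper limits, follow from \eqref{crude}.

Suppose that $\om(u)>0$ for all $u>0$. If $\om'(\nu)\ll\om(\sqrt\nu)$, then $\om(3\sqrt\nu)\ll\om(\sqrt\nu)$, which gives the doubling condition.

Conversely, suppose that $\om(2u)\le C\om(u)$ for small $u$. As $\om$ is positive, non-decreasing and bounded, this holds for all $u$ after enlarging $C$. By \eqref{crude} and \eqref{dyadic},
\[
\om'(\nu)\ll\om(\sqrt\nu)\Big(1+\sum_{k\ge0}C^{k+1}W(2^k)\Big)\ll\om(\sqrt\nu).
\]
The reverse bound is contained in \eqref{twosided}. If $\um=\om$, the same two arguments apply to $\um'$, since $\um(3\sqrt\nu)\ll\um'(\nu)\le\om'(\nu)$. \qed

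\section{The Proof of Theorem \ref{double}}

We use two unconditional results of Selberg \cite{Se}. The first is the density estimate
\begin{equation}\label{density}
\#\{n:\g_n\le T,\ \beta_n>\sigma\}\ll T^{1-(\sigma-1/2)/4}L\qquad(\sigma\ge\tfrac12).
\end{equation}
For the second, let $2\le X\le t^2$ and put $\sigma_{X,t}=\frac12+2\max(\beta-\frac12,\,2/\log X)$. The maximum is over the zeros $\beta+i\g$ of $\z(s)$ with $|t-\g|\le X^{3|\beta-1/2|}/\log X$. Then, by \cite[\S4]{Se},
\begin{equation}\label{selberg}
\frac{\z'}{\z}(\sigma_{X,t}+it)\ll\Big|\sum_{n<X^3}\frac{\Lambda_X(n)}{n^{\sigma_{X,t}+it}}\Big|+\log t,
\end{equation}
where the coefficients $\Lambda_X(n)$ do not depend on $t$ and satisfy $0\le\Lambda_X(n)\le\Lambda(n)$.

\begin{lemma}\label{large}
There is an absolute constant $C_0$ such that, for $R\ge C_0$ and $T\ge T_0(R)$,
\[
\meas\Big\{t\in[T-6,2T+6]:\Big|\frac{\z'}{\z}\Big(\frac12+\frac RL+it\Big)\Big|>C_0L\Big\}\ll Te^{-R/24}.
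\]
\end{lemma}

\begin{proof}
Take $X=T^{4/R}$. Then $\sigma_{X,t}=\frac12+R/L$, unless $t$ is within $X^{3(\beta-1/2)}/\log X$ of the ordinate of a zero with $\beta>\frac12+R/2L$. By \eqref{density}, these $t$ have measure
\[
\ll\sum_{k\ge R/2-1}TLe^{-k/4}\cdot\frac RL\,e^{12k/R}\ll TRe^{-R/16}.
\]
For the other $t$ we use \eqref{selberg}. The higher prime powers contribute $O(\log X)$. Let $k=\lfloor R/24\rfloor$, so that $X^{3k}\le T^{1/2}$. By the mean value theorem for Dirichlet polynomials, the $2k$th moment of the sum over primes on the line $\sigma=\frac12+R/L$ is
\[
\ll Tk!\Big(\sum_{p<X^3}\frac{\log^2p}{p}\Big)^k\ll T\,(CL^2/R)^k
\]
with an absolute constant $C$. For large $R$, this sum therefore exceeds $L$ in modulus only on a set of measure $O(Te^{-R/24})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Let $T\to\infty$ along a sequence on which $G_1(u)=o(\cN)$. Fix $\kappa$ and $K$ as in the proof of Theorem \ref{main} with $\e=1$, and fix a small $\nu$ with $K\sqrt\nu<\min(u,1)$.

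Let $\mathcal E$ be the set of $j$ with $T-10\le\g_j\le2T+10$ and $\min(g_{j-1},g_j)\le u/L$. Then $|\mathcal E|=o(\cN)$ and $\cA_0\subset\mathcal E$. By Lemma \ref{up} and the first step in the proof of Lemma \ref{bad},
\[
M(\nu)\ll B_1+o(\cN),
\]
where $B_1$ counts the $n\notin\mathcal E$ with $T-5\le\g_n\le2T+5$ that satisfy \eqref{step1} and $|H_n(\rho_n)|>\kappa/\delta$. For such $n$ we have $C_n=\{n\}$. By \eqref{lip}, $|H_n(s)|>\kappa/2\delta$ for $s=\frac12+it$ with $\g_n<t<\g_n+\delta$.

Let $R\ge2$ be independent of $T$, and put $h=R/L$ and $\tau=\lfloor\g_n\rfloor$. Let $f_\tau(s)$ be the sum of $1/(s-\rho_j)$ over $j\in\mathcal E$ with $|\g_j-\tau|\le3$. The zeros with $j\notin\mathcal E$ are critical, and their ordinates are $u/L$-separated. So by \eqref{pf},
\begin{align*}
&\Big|H_n(s)-\frac{\z'}{\z}(s+h)-f_\tau(s)+f_\tau(s+h)\Big|\\
&\qquad\ll L+\sum_{\substack{j\notin\mathcal E,\ j\ne n\\|\g_j-\tau|\le3}}\min\Big(\frac1{|t-\g_j|},\frac h{(t-\g_j)^2}\Big)\ll_uL\log R .
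\end{align*}
Take $R=\exp(c_1/\sqrt\nu)$, where $c_1=c_1(u)>0$ is so small that this error is at most $\kappa/4\delta$. Recall that $1/\delta=L/\sqrt\nu$. If $\nu$ is small, then at each point of $(\g_n,\g_n+\delta)$ one of the inequalities
\[
|f_\tau(s)|>L,\qquad|f_\tau(s+h)|>L,\qquad\Big|\frac{\z'}{\z}(s+h)\Big|>C_0L
\]
must hold. By Lemma \ref{weak}(a), summed over $\tau$, the first two hold on a set of measure $O(|\mathcal E|/L)=o(T)$. The third is covered by Lemma \ref{large}. The intervals $(\g_n,\g_n+\delta)$ are disjoint, so $\delta B_1\ll Te^{-R/24}+o(T)$. Therefore
\[
\um'(\nu)\ll\nu^{-1/2}\exp\big(-\tfrac1{24}\exp(c_1/\sqrt\nu)\big),
\]
and the theorem follows with $c=c_1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} B. C. Berndt, \emph{The number of zeros for $\zeta^{(k)}(s)$}, J. London Math. Soc. (2) \textbf{2} (1970), 577--580.

\bibitem{DF} E. Due\~nez, D. W. Farmer, S. Froehlich, C. P. Hughes, F. Mezzadri and T. Phan, \emph{Roots of the derivative of the Riemann-zeta function and of characteristic polynomials}, Nonlinearity \textbf{23} (2010), 2599--2621.

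\bibitem{FK} D. W. Farmer and H. Ki, \emph{Landau--Siegel zeros and zeros of the derivative of the Riemann zeta function}, Adv. Math. \textbf{230} (2012), 2048--2064.

\bibitem{GM} P. X. Gallagher and J. H. Mueller, \emph{Primes and zeros in short intervals}, J. Reine Angew. Math. \textbf{303/304} (1978), 205--220.

\bibitem{GY} M. Z. Garaev and C. Y. Y\i ld\i r\i m, \emph{On small distances between ordinates of zeros of $\zeta(s)$ and $\zeta'(s)$}, Int. Math. Res. Not. (2007); arXiv:math/0610377.

\bibitem{Ge} F. Ge, \emph{The distribution of zeros of $\zeta'(s)$ and gaps between zeros of $\zeta(s)$}, Adv. Math. \textbf{320} (2017), 574--594; arXiv:1510.04359.

\bibitem{GG} F. Ge and S. M. Gonek, \emph{Critical points of polynomials with roots on the unit circle}, Int. Math. Res. Not. (2024).

\bibitem{GLSS} D. A. Goldston, J. Lee, J. Schettler and A. I. Suriajaya, \emph{Pair Correlation Conjecture for the zeros of the Riemann zeta-function I: simple and critical zeros}, arXiv:2503.15449.

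\bibitem{Ki} H. Ki, \emph{The zeros of the derivative of the Riemann zeta function near the critical line}, Int. Math. Res. Not. (2008); arXiv:math/0701726.

\bibitem{Les} S. J. Lester, \emph{On the distribution of the zeros of the derivative of the Riemann zeta-function}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 425--442.

\bibitem{Lev} N. Levinson, \emph{More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$}, Adv. Math. \textbf{13} (1974), 383--436.

\bibitem{LM} N. Levinson and H. L. Montgomery, \emph{Zeros of the derivatives of the Riemann zeta-function}, Acta Math. \textbf{133} (1974), 49--65.

\bibitem{Me} F. Mezzadri, \emph{Random matrix theory and the zeros of $\zeta'(s)$}, J. Phys. A \textbf{36} (2003), 2945--2962.

\bibitem{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 181--193.

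\bibitem{Ra} M. Radziwi\l\l, \emph{Gaps between zeros of $\zeta(s)$ and the distribution of zeros of $\zeta'(s)$}, Adv. Math. \textbf{257} (2014), 6--24; arXiv:1301.3232.

\bibitem{Se} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

\bibitem{So} K. Soundararajan, \emph{The horizontal distribution of zeros of $\zeta'(s)$}, Duke Math. J. \textbf{91} (1998), 33--59.

\bibitem{Sp} A. Speiser, \emph{Geometrisches zur Riemannschen Zetafunktion}, Math. Ann. \textbf{110} (1935), 514--521.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{An extension of a theorem of Marcinkiewicz and some of its applications}, J. Math. Mech. \textbf{8} (1959), 263--284.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Zh} Y. Zhang, \emph{On the zeros of $\zeta'(s)$ near the critical line}, Duke Math. J. \textbf{110} (2001), 555--572.

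\end{thebibliography}

\end{document}
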